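\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}

\title[Frobenius Non-Stability of Nilpotent Groups: A Short Proof]{A Short Proof of the Frobenius Non-Stability of Nilpotent Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frobenius stability of a group means that its approximate unitary representations can be corrected to exact ones, with errors measured in the Frobenius norm. Glebe proved that a finitely generated nilpotent group has this property exactly when it is virtually cyclic, and that the same is true for every unnormalized Schatten $p$-norm with $1<p\le\infty$. We give a short proof of both directions that uses no group cohomology. Its main step is the congruence $1+X+\cdots+X^{n-1}\equiv(X-1)^{n-1}$ modulo a prime $n$.
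\end{abstract}

\maketitle

\section{Introduction}

For a complex matrix $M$ and $1\le p<\infty$ put $\|M\|_p=(\Tr|M|^p)^{1/p}$, where $|M|=(M^*M)^{1/2}$, and let $\|M\|_\infty=\|M\|$ be the operator norm. A \emph{$p$-asymptotic representation} of a countable group $\Gamma$ is a sequence of maps $\rho_n:\Gamma\to U(k_n)$ into unitary groups such that
$$\|\rho_n(xy)-\rho_n(x)\rho_n(y)\|_p\to0\qquad(x,y\in\Gamma).$$
It is \emph{$p$-perturbable} if there are homomorphisms $\psi_n:\Gamma\to U(k_n)$ with $\|\psi_n(x)-\rho_n(x)\|_p\to0$ for each $x\in\Gamma$. When this is always the case, $\Gamma$ is called \emph{$p$-stable}. The case $p=2$ is the \emph{Frobenius stability} of De Chiffre, Glebsky, Lubotzky, and Thom~\cite{DGLT}. Our goal is an elementary proof of the following theorem.

\begin{thm}[{Glebe \cite[Theorem 1.1]{frob}}]\label{main}
For $1<p\le\infty$, the $p$-stable finitely generated nilpotent groups are exactly the virtually cyclic ones.
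\end{thm}

The proof is completed in Section~4. Apart from linear algebra and basic group theory, it relies only on the two textbook facts in Proposition~\ref{facts}.

The first case of non-stability was $\Z^2$, for which Voiculescu~\cite{voiculescu} used the clock and shift matrices. Eilers, Shulman, and S\o rensen~\cite{ESS} treated torsion-free 2-step nilpotent groups. For $p=\infty$, the general torsion-free case follows from a theorem of Dadarlat~\cite{obs}, and explicit examples were given by Glebe in~\cite{constructive}. After proving Theorem~\ref{main}, Glebe~\cite{cup} found a short argument for finitely generated groups in which a cup product of two integral 1-classes has infinite order. That hypothesis already fails for the integer Heisenberg group. The only earlier proof of the full theorem that we know of is the original one.

That proof first removes torsion, using an argument from~\cite{lattice}. It then finds a non-torsion class in $H^2(\Gamma;\Z)$ that is \emph{skinny}, meaning that it vanishes on the kernel of a map to $\Z$. This takes an induction on Hirsch length, involving the Gysin sequence and auxiliary central extensions. Mal'cev coordinates and Hall's multiplication polynomials provide a polynomial cocycle, from which the matrices are built. The universal coefficient theorem provides a 2-cycle, to which a homological winding number theorem is applied. Stability of virtually cyclic groups is deduced from a cohomology vanishing criterion in~\cite{DGLT}.

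We need none of these tools. Write $\Gamma=N\rtimes\langle t\rangle$, and let $T$ be the unipotent automorphism that $t$ induces on the abelianization of $N$. Two observations then do the work. First, a fixed vector of $T$ gives a relation saying that a product of commutators is trivial; this replaces the search for a cohomology class and a cycle. Second, $1+T+\cdots+T^{n-1}$ vanishes modulo every large prime $n$; this replaces the polynomial cocycle. Torsion needs no separate treatment. The converse is proved directly by averaging.

The overall strategy remains that of~\cite{frob}. In particular, we take from there the use of $n$-dimensional projective representations by weighted shifts that are multiplicative on $N$, together with the resulting defect estimate. Our relation~\eqref{twist} describes a central extension of the kind built in \cite[Lemma~3.4]{frob}. Readers who know the Wang sequence will recognize it behind the first observation. The winding number argument is due to Kazhdan~\cite{kazhdan} and to Exel and Loring~\cite{EL}.

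Section~2 collects the standard material, with proofs of the winding number argument and of the stability half of the theorem. Section~3 makes the two observations above (Lemmas~\ref{fixed} and~\ref{cycle}). Section~4 turns them into an asymptotic representation (Proposition~\ref{asymp}), shows that it is not perturbable (Proposition~\ref{far}), and concludes.

\section{Background Information}

\subsection{Notation}
Group identities are written $e$, identity matrices are written $I$, and $[a,b]=aba^{-1}b^{-1}$. We set $1/\infty=0$. Logarithms and roots of a unitary matrix are taken by functional calculus, with arguments in $(-\pi,\pi]$. We will use that $\|\cdot\|_p$ is invariant under adjoints and satisfies $\|X\|\le\|X\|_p$ and $\|XYZ\|_p\le\|X\|\,\|Y\|_p\|Z\|$.

\subsection{Finitely Generated Nilpotent Groups}

\begin{prop}[{\cite[Section 5.2]{robinson}}]\label{facts}
Let $G$ be a finitely generated nilpotent group.
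\begin{enumerate}
\item Every subgroup of $G$ is finitely generated.
\item If $G$ is infinite, then so is $G/[G,G]$.
\end{enumerate}
\end{prop}

By (2), an infinite finitely generated nilpotent group $\Gamma$ maps onto $\Z$. If $N$ is the kernel and $t$ is a preimage of $1$, then $\Gamma=N\rtimes\langle t\rangle$. By (1), $N$ is again a finitely generated nilpotent group.

\subsection{The Winding Number Argument}
We use the following form of the argument of \cite{kazhdan,EL}. More general versions appear in \cite{ESS,DG}.

\begin{lemma}\label{winding}
Let $u_l,v_l,u_l',v_l'\in U(n)$ for $1\le l\le r$, and let $0<|\theta|<\pi$. If
$$\prod_{l=1}^r[u_l,v_l]=\exp(i\theta)I\qquad\text{and}\qquad\prod_{l=1}^r[u_l',v_l']=I,$$
then at least one of the distances $\|u_l-u_l'\|$, $\|v_l-v_l'\|$ is at least $\frac1{2r}$.
\end{lemma}

\begin{proof}
Suppose that all of them are smaller. For $0\le s\le1$ put
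$$u_l(s)=u_l'\exp\big(s\log((u_l')^{-1}u_l)\big).$$
This is a path of unitaries from $u_l'$ to $u_l$, and diagonalizing $(u_l')^{-1}u_l$ shows that $\|u_l(s)-u_l'\|\le\|u_l-u_l'\|$. Define $v_l(s)$ in the same way, and let $w(s)=\prod_l[u_l(s),v_l(s)]$. Comparing the $4r$ factors of $w(s)$ with those of $w(0)=I$ gives $\|w(s)-I\|<2$. Thus $-1$ is never an eigenvalue of $w(s)$, and $\Tr\log w(s)$ is continuous in $s$. Since $\det w(s)=1$, this function takes values in $2\pi i\Z$, so it is constant. But it equals $0$ at $s=0$ and $in\theta$ at $s=1$.
\end{proof}

\subsection{Stability of Cyclic Extensions}
The next lemma uses the standard method of averaging and polar decomposition. It holds for all $1\le p\le\infty$.

\begin{lemma}\label{extend}
Let $H$ be a finite normal subgroup of $G$ such that $G/H$ is cyclic, of finite or infinite order. If $H$ is $p$-stable, then so is $G$.
\end{lemma}

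\begin{proof}
We drop the index $n$ and write $X\approx Y$ for $\|X_n-Y_n\|_p\to0$. On sequences bounded in operator norm, this relation respects sums, products, and adjoints. Finitely many values of $n$ may be ignored.

Let $\rho$ be a $p$-asymptotic representation of $G$, and let $t$ generate $G$ modulo $H$. Choose unitary representations $\psi$ of $H$ with $\psi(h)\approx\rho(h)$ for all $h\in H$, and set
$$X=\frac1{|H|}\sum_{h\in H}\psi(tht^{-1})\rho(t)\psi(h)^{-1}.$$
Then $X\approx\rho(t)$, and reindexing the sum gives $X\psi(h)=\psi(tht^{-1})X$ for $h\in H$. Hence $|X|$ commutes with $\psi(H)$, and $\||X|-I\|_p\le\|X^*X-I\|_p\to0$. So for large $n$ the unitary $V=X|X|^{-1}$ is defined, and
\begin{equation}\label{intertwine}
V\approx\rho(t),\qquad V\psi(h)V^{-1}=\psi(tht^{-1})\quad(h\in H).
\end{equation}

If $G/H$ has finite order $m$, we make one more correction. By~\eqref{intertwine}, the unitary $C=\psi(t^m)V^{-m}$ commutes with $\psi(H)$ and with $V$, and $C\approx I$. Its root $C^{1/m}$ has the same three properties, since $|\lambda^{1/m}-1|\le|\lambda-1|$ for $|\lambda|=1$. Replacing $V$ by $C^{1/m}V$ preserves~\eqref{intertwine} and achieves $V^m=\psi(t^m)$.

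In either case $ht^k\mapsto\psi(h)V^k$ is a well-defined unitary representation of $G$, and $\psi(h)V^k\approx\rho(h)\rho(t)^k\approx\rho(ht^k)$.
\end{proof}

\section{Cycles of Characters}

In this section and the next, $\Gamma=N\rtimes\langle t\rangle$ is a finitely generated nilpotent group of class $c$, with $t$ of infinite order and $N$ \emph{infinite}. Let $A=N/[N,N]$, written additively, and let $\bar h\in A$ denote the image of $h\in N$. Define an automorphism $T$ of $A$ by $T\bar h=\overline{tht^{-1}}$. Since $(T-1)\bar h=\overline{[t,h]}$ and $\Gamma$ has class $c$, we have
\begin{equation}\label{unipotent}
(T-1)^c=0.
\end{equation}

\begin{lemma}\label{fixed}
There are an element $z\in N$ and a homomorphism $\phi:A\to\Z$ such that $[t,z]\in[N,N]$ and $\phi(\bar z)\ne0$.
\end{lemma}

\begin{proof}
By Proposition~\ref{facts}, $A$ is finitely generated and infinite, so it has an element $a$ of infinite order. By~\eqref{unipotent} there is a largest $k\ge0$ for which $(T-1)^ka$ has infinite order. Some nonzero multiple $\bar z$ of this element is then killed by $T-1$, which means that $[t,z]\in[N,N]$. As $\bar z$ has infinite order in a finitely generated abelian group, some homomorphism to $\Z$ does not vanish on it.
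\end{proof}

Fix such $z$ and $\phi$. From now on $n$ ranges over the primes larger than both $c$ and $2|\phi(\bar z)|$, and $\zeta=\exp(2\pi i/n)$.

\begin{lemma}\label{cycle}
There are homomorphisms $\chi_j:A\to U(1)$, indexed by $j\in\Z/n\Z$, such that for all $j$ and all $a\in A$,
$$\chi_{j+1}(a)=\zeta^{\phi(a)}\chi_j(Ta).$$
\end{lemma}

\begin{proof}
Put $\chi_0=1$ and
$$\chi_j(a)=\zeta^{\phi(a+Ta+\cdots+T^{j-1}a)}\qquad(1\le j\le n).$$
These satisfy the recursion for $0\le j<n$, so we only need to check that $\chi_n=\chi_0$. Since $n$ is prime, in $\mathbb{F}_n[X]$ we have
$$1+X+\cdots+X^{n-1}=\frac{X^n-1}{X-1}=(X-1)^{n-1}.$$
As $n-1\ge c$, equation~\eqref{unipotent} shows that $\phi(a+Ta+\cdots+T^{n-1}a)$ is divisible by $n$. Thus $\chi_n=1$.
\end{proof}

\section{The Asymptotic Representations}

Let $(\delta_j)$ be the standard basis of $\ell^2(\Z/n\Z)$. Define a shift $S$ and a diagonal unitary representation $D$ of $N$ by
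$$S\delta_j=\delta_{j-1},\qquad D(h)\delta_j=\chi_j(\bar h)\delta_j.$$
Lemma~\ref{cycle} says precisely that
\begin{equation}\label{twist}
SD(h)S^{-1}=\zeta^{\phi(\bar h)}D(tht^{-1})\qquad(h\in N).
\end{equation}
Define $\rho_n:\Gamma\to U(n)$ by
$$\rho_n(ht^k)=D(h)S^k\qquad(h\in N,\ k\in\Z).$$

\begin{prop}\label{asymp}
The maps $\rho_n$ form a $p$-asymptotic representation of $\Gamma$ for every $1<p\le\infty$.
\end{prop}

\begin{proof}
For $h\in N$ and $k\in\Z$ define integers $\sigma(k,h)$ by $\sigma(0,h)=0$ and $\sigma(k+1,h)=\sigma(k,h)+\phi(T^k\bar h)$. They do not depend on $n$. Induction on $k$ in both directions, using~\eqref{twist}, gives
$$S^kD(h)S^{-k}=\zeta^{\sigma(k,h)}D(t^kht^{-k}).$$
For $x=gt^k$ and $y=ht^l$ with $g,h\in N$, it follows that
$$\rho_n(x)\rho_n(y)=\zeta^{\sigma(k,h)}D(gt^kht^{-k})S^{k+l}=\zeta^{\sigma(k,h)}\rho_n(xy).$$
An $n\times n$ unitary has $p$-norm $n^{1/p}$, so
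$$\|\rho_n(xy)-\rho_n(x)\rho_n(y)\|_p=|\zeta^{\sigma(k,h)}-1|\,n^{1/p}\le2\pi|\sigma(k,h)|\,n^{\frac1p-1}.$$
This tends to zero because $p>1$.
\end{proof}

\begin{prop}\label{far}
There are a finite set $F\subset\Gamma$ and $\varepsilon>0$ such that, for every $n$ and every homomorphism $\psi:\Gamma\to U(n)$, some $x\in F$ satisfies $\|\rho_n(x)-\psi(x)\|\ge\varepsilon$.
\end{prop}

\begin{proof}
Put $a_1=t$ and $b_1=z$. Since $[t,z]\in[N,N]$, there are $r\ge1$ and $a_2,b_2,\ldots,a_r,b_r\in N$ with
$$\prod_{l=1}^r[a_l,b_l]=e,\qquad\text{and hence}\qquad\prod_{l=1}^r[\psi(a_l),\psi(b_l)]=I.$$
For $l\ge2$ the matrices $\rho_n(a_l)$ and $\rho_n(b_l)$ are diagonal, so they commute. By~\eqref{twist}, and because $D$ is trivial on $[N,N]$,
$$\prod_{l=1}^r[\rho_n(a_l),\rho_n(b_l)]=[S,D(z)]=\zeta^{\phi(\bar z)}D([t,z])=\zeta^{\phi(\bar z)}I.$$
The angle $\theta=2\pi\phi(\bar z)/n$ satisfies $0<|\theta|<\pi$. Lemma~\ref{winding} now gives the claim, with $F=\{a_1,b_1,\ldots,a_r,b_r\}$ and $\varepsilon=\frac1{2r}$.
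\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Here $\Gamma$ is an arbitrary finitely generated nilpotent group. By Proposition~\ref{facts}, it is either finite or of the form $N\rtimes\langle t\rangle$ with $t$ of infinite order.

Suppose that $\Gamma$ is finite or that $N$ is finite. Then $\Gamma$ is virtually cyclic. A finite nilpotent group has a subnormal series with cyclic factors, so $\Gamma$ is obtained from the trivial group by finitely many extensions as in Lemma~\ref{extend}. The trivial group is $p$-stable, since $\|u-u^2\|_p=\|I-u\|_p$ for unitary $u$. Hence $\Gamma$ is $p$-stable.

Suppose instead that $N$ is infinite. A cyclic subgroup of finite index would have nonzero image in $\Gamma/N\cong\Z$, so it would meet $N$ trivially and force $N$ to be finite. Thus $\Gamma$ is not virtually cyclic. By Proposition~\ref{asymp}, the maps $\rho_n$, with $n$ running through all large primes, form a $p$-asymptotic representation. By Proposition~\ref{far} and the inequality $\|\cdot\|\le\|\cdot\|_p$, it is not $p$-perturbable. Hence $\Gamma$ is not $p$-stable.
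\end{proof}

\begin{rmk}
The non-stability argument uses nilpotency only to obtain $z$, $\phi$, and the identity $\phi\circ(T-1)^c=0$. It therefore applies to any countable group $\Gamma=N\rtimes\Z$ such that $A$ is finitely generated and $\Gamma/[\Gamma,\Gamma]\cong (A/(T-1)A)\oplus\Z$ has rank at least two. Indeed, $T-1$ is then singular on $A\otimes\Q$, so $T$ fixes an element $\bar z\in A$ of infinite order. For large $c$ we have $A\otimes\Q=\ker(T-1)^c\oplus\im(T-1)^c$. Some linear functional therefore vanishes on the second summand but not on $\bar z$, and clearing denominators gives $\phi$. For example, a polycyclic group with first Betti number at least two is not $p$-stable for any $1<p\le\infty$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{lattice}
U.~Bader, A.~Lubotzky, R.~Sauer, and S.~Weinberger, \emph{Stability and instability of lattices in semisimple groups}, arXiv:2303.08943.

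\bibitem{obs}
M.~Dadarlat, \emph{Obstructions to matricial stability of discrete groups and almost flat K-theory}, Adv. Math. \textbf{384} (2021), 107722.

\bibitem{DG}
M.~Dadarlat and F.~Glebe, \emph{Central extensions and almost representations}, arXiv:2502.04590.

\bibitem{DGLT}
M.~De Chiffre, L.~Glebsky, A.~Lubotzky, and A.~Thom, \emph{Stability, cohomology vanishing, and nonapproximable groups}, Forum Math. Sigma \textbf{8} (2020), e18.

\bibitem{ESS}
S.~Eilers, T.~Shulman, and A.~P.~W. S\o rensen, \emph{$C^*$-stability of discrete groups}, Adv. Math. \textbf{373} (2020), 107324.

\bibitem{EL}
R.~Exel and T.~Loring, \emph{Almost commuting unitary matrices}, Proc. Amer. Math. Soc. \textbf{106} (1989), 913--915.

\bibitem{constructive}
F.~Glebe, \emph{A constructive proof that many groups with non-torsion 2-cohomology are not matricially stable}, arXiv:2204.10354.

\bibitem{frob}
F.~Glebe, \emph{Frobenius non-stability of nilpotent groups}, arXiv:2209.05425.

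\bibitem{cup}
F.~Glebe, \emph{A cup product obstruction to Frobenius stability}, arXiv:2312.01533.

\bibitem{kazhdan}
D.~Kazhdan, \emph{On $\varepsilon$-representations}, Israel J. Math. \textbf{43} (1982), 315--323.

\bibitem{robinson}
D.~J.~S. Robinson, \emph{A Course in the Theory of Groups}, 2nd ed., Graduate Texts in Mathematics 80, Springer, 1996.

\bibitem{voiculescu}
D.~Voiculescu, \emph{Asymptotically commuting finite rank unitary operators without commuting approximants}, Acta Sci. Math. (Szeged) \textbf{45} (1983), 429--431.

\end{thebibliography}

\end{document}
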